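# Exponentially many linearly independent multiple $q$-harmonic series

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every algebraic $q$ with $|q|>1$, the multiple $q$-harmonic series of weight at most $k$ are shown to span a space of dimension $\gg\varphi^k/k^2$ over any number field containing $q$, where $\varphi=1.618\ldots$ is the golden ratio. The growth rate conjectured for the formal series is $1.766\ldots$.

## 0. Introduction:

Let $|q|>1$ and $\omega(n):=1/(q^n-1)$. To a word $w=a_1\cdots a_d$ in the letters $0,1,2,\dots$ we attach the nested sums

$$H_w(n):=\sum_{1\le n_1<\dots<n_d\le n}\omega(n_1)^{a_1}\cdots\omega(n_d)^{a_d},\tag{0.1}$$

$$h_q(w):=\lim_{n\to\infty}H_w(n)\qquad(\text{for } a_d\ge1).\tag{0.2}$$

Both equal $1$ for the empty word. The *length* of $w$ is $d$ and its *weight* is $|w|:=\sum\max(a_i,1)$. The number $h_q(1)$ is the $q$-harmonic series. The $h_q(w)$ are the multiple $q$-zeta values of Schlesinger and Zudilin at the point $1/q$; see [BK].

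The irrationality of $h_q(1)$ for integer $q$ goes back to Erdős [E] and Borwein [Bo], and Amdeberhan and Zeilberger [AZ] proved it in Apéry's manner. The wider problem is to find how many such series are linearly independent at an algebraic point (see [Z1] for the single sums). For integer $q\ge2$, Postelmans and Van Assche [PV] proved the independence of $1,h_q(1),h_q(2)$. Krattenthaler, Rivoal and Zudilin [KRZ] found $\gg\sqrt k$ independent odd $q$-zeta values of weight at most $k$. Nesterenko's theorem [N] supplies $\gg k^3$ independent quasi-modular values for every algebraic $q$. We know of no exponential lower bound in the literature. For the formal series, Bachmann and Kühn [BK] conjecture that the dimensions in successive weights have the generating function
$$(1-x-x^2-x^3+x^6+x^7+x^8+x^9)^{-1},$$
whose coefficients grow like $(1.766\ldots)^k$.

Here we prove that the *numbers* $h_q(w)$ with $|w|\le k$ span a space of dimension $\gg\varphi^k/k^2$ (Theorem 1). This is about the $0.84$-th power of the conjectured formal dimension. No condition is placed on the conjugates or the denominator of $q$, so $q=3/2$ is allowed. A lower bound for the formal series follows, and Theorem 2 treats words of bounded length. The method counts independent values without naming them, and it leaves the transcendence of $h_q(1)$ open.

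The proof replaces a single Apéry sequence by a matrix of linear forms. Its minors are small for the same reason as the Hankel determinants of Bézivin [Be] and Zudilin [Z2]. To find a nonzero minor we prove a difference analogue of the theorems of the Chudnovskys [CC] and Osgood [O] on Kolchin's problem, using a device of Steinmetz [S]. The differential version was put to arithmetic use in [CDT].

Throughout, $K\subset\mathbb C$ is a number field containing $q$, and
$$\lambda:=[K:\mathbb Q]\,\mathrm{ht}(q)/\log|q|\ \ge 1,$$
where $\mathrm{ht}$ is the absolute logarithmic height. Thus $\lambda=1$ when $K=\mathbb Q$ and $q$ is an integer. We write $N$ for the shift $n\mapsto n+1$.

## 1. The partial sums and their tails:

**1.1.** Let $\mathcal H_k$ be the $K$-span of the sequences $H_w$ (on $n\ge0$) with $|w|\le k$, and let $\mathcal H=\bigcup\mathcal H_k$. Every notation indexed by words is extended linearly. We have
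$$H_{wa}(n+1)=H_{wa}(n)+\omega(n+1)^aH_w(n).\tag{1.1.1}$$
Nested sums over any list of numbers multiply by the quasi-shuffle rule [H]. Thus $H_vH_w=H_{v*w}$, where $v*w$ is the shuffle product $\operatorname{sh}(v,w)$ plus shorter words of weight at most $|v|+|w|$.

**1.2. Lemma 1:** (i) Every $f\in\mathcal H_k$ has the form $f(n)=\sum_{c=0}^kn^cf_c(q^{-n})$, with $f_c(y)$ holomorphic for $|y|<|q|$.

(ii) If finitely many $c_w\in K(x)$ are not all zero, then $\sum c_w(q^n)H_w(n)\ne0$ for all large $n$.

**Proof:** (i) With $y=q^{-n}$ we have $\omega(n+1)=y/(q-y)$. By (1.1.1) and induction it suffices to find an indefinite sum of $n^cg(q^{-n})$. For constant $g$ there is a polynomial one, of degree $c+1$. For $g(0)=0$ take $-\sum_{m\ge0}(n+m)^cg(q^{-m}y)$.

(ii) By (i) the sum is either zero for all large $n$, or asymptotic to $Cn^cq^{-mn}$ with $C\ne0$. Suppose that the first case occurs. Choose such a relation whose longest words have the least possible length $d\ge1$, and with as few words of that length as possible. Normalize the coefficient of one of them, say $vb$, to be $1$. Applying $N-1$ gives a relation with coefficients
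$$c_w(qx)-c_w(x)+\sum_ac_{wa}(qx)(qx-1)^{-a},$$
and by minimality these all vanish. Hence the words of length $d$ have constant coefficients, and $c_v(qx)-c_v(x)$ is a nonzero polynomial in $1/(qx-1)$.

If $c_v$ had a pole in $\mathbb C^*$, its largest and smallest poles would give this difference two poles there. So $c_v$ is a Laurent polynomial. The difference is then a Laurent polynomial without constant term, a contradiction. $\square$

We may therefore identify $\mathcal R:=K(x)\otimes_K\mathcal H$ with a ring of germs of sequences, where $x=q^n$. It is an integral domain on which $N$ acts. An element of its fraction field fixed by $N$ is an eventually constant sequence, so it lies in $K$. By Casorati's criterion,
$$\det(N^lu_i)_{0\le l<\nu,\ 1\le i\le\nu}\ne0\quad\text{if } u_1,\dots,u_\nu\in\mathcal R\text{ are independent over }K.\tag{1.2.1}$$

**1.3.** Order the letters by $1<0<2<3<\cdots$. The *leading word* of an element of $\mathcal H$ is its largest word, compared first by weight, then by length, then lexicographically. A nonempty word is *Lyndon* if it is lexicographically smaller than each of its proper suffixes.

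Every word factors uniquely as $w=\ell_1\cdots\ell_r$, with lexicographically non-increasing Lyndon words $\ell_i$. By Radford's theorem, $w$ is the lexicographically largest word in $\operatorname{sh}(\ell_1,\dots,\ell_r)$ ([R], Theorems 5.1 and 6.1). So $H_{\ell_1}\cdots H_{\ell_r}$ has leading word $w$. It follows that $\mathcal H$ is the polynomial ring on the $H_\ell$ with $\ell$ Lyndon, and that any other $H_w$ is a polynomial in earlier generators. By triangularity:

**(1.3.1)** *Elements of $\mathcal H$ whose leading words are distinct Lyndon words of weight $k$ are algebraically independent over the field generated by $K(x)$ and $\mathcal H_{k-1}$.*

**1.4.** For $f\in\mathcal H$ and $n\ge0$ define the tail
$$G_f(n):=\sum_{l\ge1}f(l-1)\,\omega(l+n),$$
and write $G_w$ when $f=H_w$. Let $\tau$ act on words letter by letter, multilinearly, through
$$[0]\mapsto-[0],\qquad[1]\mapsto[0]+[1],\qquad[a]\mapsto(-1)^{a+1}[a]\quad(a\ge2).$$
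It is an involution that preserves weight, length and shuffle products.

**Lemma 2:** Let $w$ have length $d$. There is a finite decomposition
$$G_w=T_w+\sum_vh_q(v)f_{w,v},\qquad T_w\in\mathcal H_{|w|+1},\quad f_{w,v}\in\mathcal H_{|w|}.$$
The words $v$ have weight at most $|w|+1$ and length at most $d+1$, and avoid the letter $0$ if $w$ does. Every word of weight $|w|+1$ in $T_w+H_{1\tau(w)}$ has length at most $d$.

**Proof:** For the empty word, $G_\emptyset=h_q(1)-H_1$. Let $n\ge1$ and $z=\omega(n)$. Summation by parts gives
$$G_{wa}(n-1)-G_{wa}(n)=\sum_{l\ge1}H_w(l-1)\,\omega(l)^a\,\omega(l+n).$$
Apply the identity $\omega(l)\omega(l+n)=z\,\omega(l)-(1+z)\,\omega(l+n)$ repeatedly. We obtain
$$G_{wa}(n-1)-G_{wa}(n)=(-1-z)^aG_w(n)+\sum_{j=1}^az(-1-z)^{a-j}h_q(wj).\tag{1.4.1}$$
Sum (1.4.1) over $n$, starting from $G_{wa}(0)=h_q(wa1)$, and put
$$T_{wa}(n):=-\sum_{m=1}^n(-1-\omega(m))^aT_w(m).$$
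For a word $u$ and a letter $c$, the sum $\sum_{m\le n}\omega(m)^cH_u(m)$ equals $H_{uc}(n)+H_{u'}(n)$. Here $u'$ is obtained by adding $c$ to the last letter of $u$, and this term is absent when $u$ is empty. For $c\le a$ the weight grows by at most $|a|$, and only $uc$ is longer than $u$. The letters of weight $|a|$ in the expansion of $-(-1-\omega)^a$ make up $\tau([a])$. All the assertions follow by induction. $\square$

## 2. A scheme for counting interpolants:

**2.1.** Fix finitely many linear forms $L_i$ in $p$ variables, with coefficients in $\mathcal H$. For a subspace $U\subset K(x)^p$, let $e(U)$ be the rank of their restrictions to $U$, over the fraction field of $\mathcal R$. Put
$$\mu:=\max_U\,\bigl(\dim U-2e(U)\bigr)\ \ge0.$$
Let $E_A$ be the $K$-space of vectors $X\in K[x]^p$ of degree less than $A$ for which every sequence $L_i(X)$ vanishes at $n=1,\dots,2A$. From now on, implied constants are independent of $A$.

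**2.2. Lemma 3:** If $A$ is large and $E_A\ne0$, then $2e(U)\le\dim U$ for some $U\ne0$.

**Proof:** Choose $\varepsilon>0$ with $(1+\varepsilon)^2<1+1/p$. Suppose that the coefficients lie in $\mathcal H_k$, and let $\mathcal H^{(t)}$ be the span of the products of $t$ elements of $\mathcal H_k$. Its dimension grows polynomially in $t$. So we can fix $t$ with
$$\dim\mathcal H^{(t+1)}\le(1+\varepsilon)\dim\mathcal H^{(t)}.$$

*The subspace.* Take $0\ne X\in E_A$. Let $Y_s$ consist of the $c\in K[x]^p$ of degree less than $s$ with $c\cdot X=0$, and let $U_s\subset K(x)^p$ be its annihilator. The $U_s$ decrease with $s$ and contain $X$. Fix an integer $B\ge p/\varepsilon$. For some $s\in\{B,B^2,\dots,B^p\}$ we have $U_s=U_{s/B}$. Call this space $U$, and put $u=\dim U$ and $e=e(U)$.

The space $Y_{s/B}$ contains $p-u$ vectors independent over $K(x)$. Multiplying them by powers of $x$ gives $\dim Y_s\ge(p-u)(s-s/B)$. Hence $\mathcal P:=\{c\cdot X:\deg c<s\}$ has dimension at most $(1+\varepsilon)us$. The dimension $\nu$ of $\mathcal W:=\mathcal H^{(t+1)}\otimes\mathcal P\subset\mathcal R$ therefore satisfies
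$$\nu\le(1+\varepsilon)^2\,us\dim\mathcal H^{(t)}=O(1).\tag{2.2.1}$$

Let $L_1,\dots,L_e$ be independent on $U$. Consider the elements $\sum_{i\le e}b_iL_i(X)$ of $\mathcal W$, where the $b_i\in\mathcal H^{(t)}\otimes K[x]$ have degree less than $s$. Write the form $\sum b_iL_i$ as $\sum_wH_wc_w$, with $c_w\in K[x]^p$. If it vanishes at $X$, then every $c_w$ lies in $Y_s$ by Lemma 1. The form then vanishes on $U$, so all $b_i=0$. Thus $\mathcal W$ has a basis $u_1,\dots,u_\nu$ whose first
$$\nu_0=es\dim\mathcal H^{(t)}\tag{2.2.2}$$
members vanish at $n=1,\dots,2A$.

*The Casoratian.* Let $W=\det(N^lu_i)$, which is nonzero by (1.2.1). For $n\ge0$ define two $K(x)$-linear maps on $\mathcal R$:
$$\chi_n(H_w)=H_w(n),\qquad\gamma_n(H_w)=\sum_{w=w'w''}H_{w'}(n)\,H_{w''}.$$
Clearly $\chi_n$ is multiplicative and $\chi_0\gamma_n=\chi_n$. The value of $\gamma_n(H_w)$ at $m$ is the nested sum (0.1) taken over the list $\omega(1),\dots,\omega(n),\omega(1),\dots,\omega(m)$. So $\gamma_n$ is multiplicative and commutes with $N$. It preserves $\mathcal H_k$, and hence $\mathcal W$. It is unipotent on $\mathcal W$, because $\gamma_n-1$ shortens words. Therefore $\gamma_nW=W$, and
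$$\chi_n(W)=\chi_0(W)=:\Delta(x)\qquad\text{for every }n\ge0.$$
Since $\Delta(q^n)$ is the value of $W$ at $n$, the rational function $\Delta$ is nonzero.

By (1.1.1), a bounded power $\Pi(x)$ of $\prod_{0<i<\nu}(q^ix-1)$ clears the denominators of all the $N^lu_i$. For each $n$, the matrix $\bigl(\Pi\,\chi_n(N^lu_i)\bigr)$ has polynomial entries of degree at most $A+O(1)$, and its determinant is the same polynomial $\Pi^\nu\Delta$. At $x=q^n$ its entries are $\Pi(q^n)u_i(n+l)$. So its first $\nu_0$ columns vanish there when $1\le n\le2A-\nu+1$. Counting the zeros of $\Pi^\nu\Delta$ gives
$$\nu_0(2A-\nu+1)\le\nu A+O(1).$$
The integers $\nu,\nu_0$ are bounded, so $2\nu_0\le\nu$ for large $A$. By (2.2.1) and (2.2.2), $2e\le(1+\varepsilon)^2u<u+1$. $\square$

**2.3. Lemma 4:** For large $A$,
$$\mu A-O(1)\le\dim E_A\le(\mu+2)A.$$

**Proof:** Let $U$ attain $\mu$, and fix a polynomial basis of $U$. Its polynomial combinations of degree less than $A$ form a space of dimension at least $A\dim U-O(1)$. On this space each $n$ imposes at most $e(U)$ independent conditions. This gives the lower bound.

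For the upper bound, adjoin $j=\lfloor\mu/2\rfloor+1$ new forms. By (1.3.1) we can take their coefficients in $\mathcal H$ to be algebraically independent over $K(x)$ and the old coefficients. The rank on any $U\ne0$ becomes $\min(\dim U,\,e(U)+j)$, which exceeds $\frac12\dim U$. By Lemma 3 the enlarged problem has only the zero solution. We added $2jA$ conditions, so $\dim E_A\le2jA\le(\mu+2)A$. $\square$

## 3. A scheme for proving linear independence:

**3.1.** Let $V\subset\mathbb C$ be a $K$-space with basis $\xi_0=1,\xi_1,\dots,\xi_{r-1}$. Suppose that $f_1,\dots,f_R$ and $g_1,\dots,g_S$ in $\mathcal H_k$ satisfy
$$G_{f_ig_j}=\sum_{\rho=0}^{r-1}\xi_\rho\,G_{ij\rho},\qquad G_{ij\rho}\in\mathcal H_k.$$
Suppose also:

$(*)$ *The $RS$ elements $G_{ij0}$ are algebraically independent over the field $F$ generated by $K(x)$ and the $G_{ij\rho}$ with $\rho\ge1$.*

These data stay fixed while $A\to\infty$. They will be chosen in 3.5 and 3.6.

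**3.2.** Introduce $D=\prod_{c=0}^{A-1}(N-q^c)$. Let $M_\rho$ be the matrix over $K$ with entries
$$D\bigl[q^{an}G_{ij\rho}(n)\bigr]_{n=m}.$$
Its rows are indexed by $(j,m)$ with $1\le m\le A$, and its columns by $(i,a)$ with $0\le a<A$. The matrix of linear forms is $M=\sum\xi_\rho M_\rho$.

**Lemma 5:** If $R\ge rS$, then at least $(S-2)A-O(1)$ rows of $M_0$ are independent modulo the rows of $M_1,\dots,M_{r-1}$.

**Proof:** Consider the forms
$$L_{j\rho}=\sum_iG_{ij\rho}P_i-Q_{j\rho}.$$
Let $e,\mu,E_A$ refer to the forms with $\rho\ge1$, in the variables $P_i$ and $Q_{j\rho}$ $(\rho\ge1)$. Let $e',\mu',E'_A$ refer to the full system. A sequence on $1,\dots,2A$ is killed by $D$ exactly when it is a polynomial in $q^n$ of degree less than $A$. So $E_A$ is isomorphic to the common kernel of $M_1,\dots,M_{r-1}$, and $E_A'$ to that of $M_0,\dots,M_{r-1}$. By Lemma 4 it suffices to show that $\mu'\le\mu-S$.

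Taking for $U$ the whole space gives $\mu\ge R-(r-1)S\ge S$. Now let $U'$ be a subspace for the full system, and let $U$ be its image on forgetting $Q_0=(Q_{j0})_j$. The forms with $\rho\ge1$ have rank $e(U)$ on $U'$. Let $Z$ be their kernel in $U'\otimes F$. A vector of $Z$ is determined by its coordinates $(P,Q_0)$.

The remaining forms cut out the graph $Q_0=\Gamma P$, where $\Gamma=(G_{ij0})$ is a generic matrix over $F$ by $(*)$. Graphs are dense in the Grassmannian, so these forms have rank $\min(S,\dim Z)$ on $Z$. If $\dim Z\le S$, then $e'(U')=\dim U'$, and $\dim U'-2e'(U')\le0\le\mu-S$. Otherwise
$$\dim U'-2e'(U')\le(\dim U+S)-2(e(U)+S)\le\mu-S.\qquad\square$$

**3.3. Lemma 6:** For all positive integers $t,t'$ we have $M=M'+M''$, where $M'$ has rank at most $t+(k+1)t'$ and the entries of $M''$ are $O\bigl(2^A|q|^{A^2/2-tt'}\bigr)$, uniformly in $t,t'$.

**Proof:** The difference $(q^{an}-q^{-al})\,\omega(l+n)$ is a polynomial in $q^n$ of degree less than $A$, so $D$ kills it. The entries of $M$ are therefore
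$$\sum_{l\ge1}\bigl(q^{-al}f_i(l-1)\bigr)\bigl(g_j(l-1)\psi_m(l)\bigr),\qquad\psi_m(l):=D[\omega(l+n)]_{n=m}.\tag{3.3.1}$$
The first factor depends only on the column. The second depends only on the row, and is $O\bigl(2^Al^k|q|^{A^2/2-l}\bigr)$. The terms with $l\le t$ contribute rank at most $t$.

For $l>t$ put $y=q^{1-l}$, so that $|y|\le|q|^{-t}$. By Lemma 1(i),
$$q^{-al}f_i(l-1)=\sum_{c=0}^k\sum_{s=0}^{t'-1}\beta_{iacs}\,(l-1)^cy^s+O\bigl(l^k|q|^{-tt'}\bigr).$$
This is uniform in $a$, because the functions in that lemma have bounded Taylor coefficients. Each pair $(c,s)$ contributes a matrix of rank at most one to (3.3.1). The remainders give $M''$. $\square$

**3.4. Lemma 7:** If $S^3>5120\,\lambda k^2R$, then $r>R/S$.

**Proof:** Suppose that $R\ge rS$. Let $A$ be a large multiple of $8(k+1)$, and set
$$I=\frac{SA}2,\qquad t=\frac{SA}8,\qquad t'=\frac{SA}{8(k+1)}.$$
Take a maximal independent set of rows of $M_1,\dots,M_{r-1}$. Since $S>4$, Lemma 5 lets us add $I$ rows of $M_0$ and keep independence. Multiply all these rows by $\delta=\prod_{n=1}^{2A}(q^n-1)^k$, and choose a nonzero maximal minor $\Omega\in K$. Its order is at most $RA$.

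The indices in (0.1) are distinct. So for $|w|\le k$ the number $\delta\,D[q^{an}H_w(n)]_{n=m}$ is a polynomial in $q$ with integer coefficients of size $e^{O(A)}$. Its degree is at most $kA(2A+1)+\frac52A^2\le5kA^2$. The entries of $\delta M_\rho$ are fixed $K$-linear combinations of such numbers. Estimating the determinant at each place of $K$ gives $\mathrm{ht}(\Omega)\le5kRA^3\,\mathrm{ht}(q)+O(A^2)$. By Liouville's inequality,
$$\log|\Omega|\ge-5\lambda kRA^3\log|q|-O(A^2).\tag{3.4.1}$$

Now replace the $I$ rows of $M_0$ by the same rows of $M$. This adds combinations of the other chosen rows, so $\Omega$ is unchanged. All entries, and all singular values of $\delta M$, are at most $e^{O(A)}|q|^{5kA^2}$ in modulus. Since $t+(k+1)t'=I/2$, Lemma 6 gives an extra factor $|q|^{-tt'}$ for every singular value after the first $I/2$. A minor of order $I$ is bounded by the product of the $I$ largest singular values. Laplace expansion along the $I$ rows thus yields
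$$\log|\Omega|\le\Bigl(5kR-\frac{S^3}{256(k+1)}\Bigr)A^3\log|q|+O(A^2).\tag{3.4.2}$$
As $A\to\infty$, (3.4.1) and (3.4.2) force $S^3\le1280(1+\lambda)k(k+1)R\le5120\,\lambda k^2R$, a contradiction. $\square$

**3.5.** We now choose the $f_i$ and $g_j$. Let $\ell>\ell'$ (lexicographically) be Lyndon words with $|\ell|+|\ell'|=k-1$, and take
$$f=H_{\tau(\ell)},\qquad g=H_{\tau(\ell')}.$$
The part of $fg$ of top weight and top length is $H_{\tau(\operatorname{sh}(\ell,\ell'))}$. Apply Lemma 2 to $fg$, and expand the numbers $h_q(v)$ in the basis of a space $V$ that contains them. The components of $G_{fg}$ with $\rho\ge1$ lie in $\mathcal H_{k-1}$. The component with $\rho=0$ has top part $-H_{1\operatorname{sh}(\ell,\ell')}$, so its leading word is $1\ell\ell'$. By (1.3.1), condition $(*)$ holds whenever the words $1\ell\ell'$ are Lyndon and distinct.

The words of weight $s$ are counted by $(1-x)/(1-3x+x^2)$. Their number is the Fibonacci number $F_{2s+1}$, which lies between $\varphi^{2s-1}$ and $\varphi^{2s}$. Let $b$ be the least integer with $\varphi^{2b}\ge4k$. For $s\le k$, at most $k\varphi^{2s-2b}\le\varphi^{2s}/4$ of these words contain the block $1^b$. So at least $\varphi^{2s}/3$ avoid it.

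Put $J=k-2b-10$ and write $J=s+s'$. Take
$$\ell=1^b\,3\,u\,2,\qquad\ell'=1^b\,2\,u'\,2.$$
Here $u$ runs through $R=\lceil\varphi^{2s}/3\rceil$ words of weight $s$, and $u'$ through $S=\lceil\varphi^{2s'}/3\rceil$ words of weight $s'$, all avoiding $1^b$. Each of $\ell$, $\ell'$ and $1\ell\ell'$ begins with its unique longest run of the smallest letter and ends in $2$. So all three are Lyndon. Also $\ell>\ell'$, and the words $1\ell\ell'$ are distinct, of weight $k$.

Let $s'$ be the least integer with $\varphi^{8s'}>27\cdot5120\,\lambda k^2\varphi^{2J}$. By its minimality, and since $\varphi^{2b}<11k$,
$$\varphi^{2s-2s'}=\varphi^{2J-4s'}\ge\frac{c_1\varphi^k}{k^2\sqrt\lambda}\tag{3.5.1}$$
for an absolute constant $c_1>0$. If $J\ge0$ and $s\ge0$, then $s'>0$, $R\le\varphi^{2s}$ and $S\le\varphi^{2s'}$, and
$$S^3\ge\varphi^{6s'}/27>5120\,\lambda k^2R.$$
Lemma 7, with $V$ the span of the $h_q(w)$ of weight at most $k$, gives $r>\frac13\varphi^{2s-2s'}$. If $J<0$ or $s<0$, the right side of (3.5.1) is absolutely bounded, and we use $r\ge1$. This completes the proof of our main result.

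**Theorem 1:** There is an absolute constant $c>0$ such that, for every number field $K\subset\mathbb C$, every $q\in K$ with $|q|>1$ and every $k\ge1$,
$$\dim_K\operatorname{span}_K\{h_q(w):|w|\le k\}\ \ge\ \frac{c\,\varphi^k}{k^2\sqrt\lambda}.$$

**Remark 1:** Regard the $h_q(w)$ as power series in $1/q$. A basis of their span over $\mathbb Q(q)$ specializes to a spanning set at every large integer $q$, where $\lambda=1$. So the series of weight at most $k$ span a space of dimension at least $c\varphi^k/k^2$ over $\mathbb Q(q)$, and hence over $\mathbb Q$. They lie in the part of weight at most $k$ of the Bachmann–Kühn algebra ([BK], §2.2), which therefore obeys the same lower bound.

**3.6.** The scheme also applies to words of bounded length without zeros. Fix $m\ge1$, and take $\ell=3u$ and $\ell'=2u'$. Here $u$ has $3m-1$ letters and $u'$ has $m+1$ letters, all at least $4$. Again $\ell>\ell'$, and $\ell$, $\ell'$, $1\ell\ell'$ are Lyndon. Moreover $\tau(\ell)=\pm\ell$ and $\tau(\ell')=\pm\ell'$. So every $h_q(v)$ supplied by Lemma 2 has positive letters and length at most $4m+3$.

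Fix the weights of $\ell$ and $\ell'$ to be as nearly equal as possible, with sum $k-1$. There are $\asymp k^{3m-2}$ choices of $\ell$ and $S\asymp k^m$ choices of $\ell'$. Keep $R=\lfloor\eta k^{3m-2}\rfloor$ of the former, with $\eta>0$ small enough for Lemma 7 to apply. Then $r\gg k^{2m-2}$, which is our second result.

**Theorem 2:** Let $q$ and $K$ be as in Theorem 1, and let $d\ge7$ with $d\equiv3\pmod4$. The numbers $h_q(a_1\cdots a_j)$ with $j\le d$, all $a_i\ge1$ and $a_1+\dots+a_j\le k$ span a $K$-space of dimension $\gg k^{(d-7)/2}$. The implied constant depends only on $d$ and $\lambda$.

**Remark 2:** There are $O(k^d)$ such numbers. So for large $d$, the exponent in Theorem 2 is within a factor $2+o(1)$ of the best possible.
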